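\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcounter{rem}
\newcommand{\rem}{\refstepcounter{rem}\medskip\noindent{\sc Remark \therem}\ }
\newcommand{\bPf}{\noindent\textsc{Proof\ }}
\newcommand{\ePf}{\hspace*{\fill}~$\Box$\medskip\par}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Kernel and the Image of Solomon's Maps\\ in Classical Iwasawa Theory}
\author{Claude}
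\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove two results on the Kummer-theoretic map $\fj_\infty$ that Solomon
attached to cyclotomic units. The first concerns its image. The primes $p$ dividing all
the Bernoulli numbers $B_{p-3},B_{p-5},\ldots,B_{p-L}$ have upper density
$O((\log L)^4/L)$, and a similar bound holds for every Dirichlet character. Thus for
almost all $p$ some $p$-adic zeta value $\zeta_p(k)$ is a unit, and the $k$th Soul\'e
character is surjective on inertia, with $k$ below any given function tending to
infinity with $p$. The second concerns its kernel. For every number field, the
$\Lambda$-torsion of the $p$-ramified Iwasawa module is exactly the subgroup fixing
the radicals of the units with trivial local norms. This answers a question of Solomon.
\end{abstract}

\section{Introduction}
Let $K$ be a number field and $p$ an odd prime. For $n\geq 0$ put
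$K_n=K(\mu_{p^{n+1}})$, let $K_\infty$ be the union of these fields and put
$\Gamma_n=\Gal(K_\infty/K_n)$ and $\Lambda=\Z_p[[\Gamma_0]]$. Denote by $M_\infty$ the
largest abelian pro-$p$ extension of $K_\infty$ in which only primes above $p$ ramify,
and by $\fX_\infty$ the $\Lambda$-module $\Gal(M_\infty/K_\infty)$.

For abelian $K$, Solomon~\cite{Sol} paired $\fX_\infty$ with the cyclotomic units to
obtain a map $\fj_\infty$ into a completed group ring. Its kernel is the
$\Lambda$-torsion submodule, and is also the subgroup fixing an explicit radical
extension $N^0_\infty$. He asked whether these two subgroups coincide for every number
field. For $K=\Q$ he also found the image $\fS_\infty$ of the inertia groups. Its
$\omega^k$-component ($k$ odd, $3\leq k\leq p-2$) is the unit ideal precisely when
$p\nmid B_{p-k}$. Here we answer the question about the kernel, and we show that for
almost all $p$ the image is as large as possible in some component of very small weight
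$k$. The difficulty in the latter problem is that $B_{p-k}$ changes with $p$ and is far
too large for its size to give any information.

Sections~\ref{sec:norms} and~\ref{sec:kernel} deal with arbitrary $K$. We show that a
unit with trivial local norms above $p$ has a power which is a universal norm. From this
we obtain Theorem~\ref{thm:kernel}: the torsion submodule of $\fX_\infty$ is
$\Gal(M_\infty/N^0_\infty)$, and it is the kernel of a map built from finitely many
norm-coherent sequences of global units. No Stark-type conjecture is needed for these
sequences.

The remaining sections are independent of the first two, and in them $p$ varies.
Section~\ref{sec:density} states Theorem~\ref{thm:density}. For any Dirichlet character
$\chi$, it bounds the density of the primes at which the numbers $B_{p-k,\chi}$,
$k\leq L$, take prescribed values, even if a fixed set of nearly $\sqrt L$ indices is
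left free. We then realise these numbers as Taylor coefficients of a rational function
modulo $p$ which satisfies a difference equation independent of $p$.
Section~\ref{sec:zero} gives a zero estimate for that equation. In
Section~\ref{sec:aux} we construct a single non-zero algebraic integer, of small height,
whose norm is divisible by every exceptional prime in a long range.
Section~\ref{sec:appl} draws the consequences for $p$-adic $L$-values and for
$\fS_\infty$.

Several earlier works bear on these results. The non-vanishing of $B_{p-k}$ modulo $p$,
for fixed odd $k$ and infinitely many $p$, is a basic problem in Kaneko and Zagier's
theory of finite multiple zeta values. Matsusaka~\cite{Mat} recently proved it for at
least one of $k=3,5$, and Bachmann~\cite{Bac} proved it for $k=3$ and for the Fermat
quotient of $2$. For the latter a positive proportion of primes is now
known~\cite{Third}. Those papers treat individual small weights, which we do not. We
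know of no earlier statement of this kind valid for a set of primes of density one, or
for all $\chi$. (Density-one results such as~\cite{Chen} concern the opposite end of the
range, namely $B_k$ with $k$ small.) Our proof follows the pattern of the
Siegel--Shidlovskii method. The use of many primes in place of an archimedean estimate
goes back to D.~V. and G.~V. Chudnovsky~\cite{Chu}, the counting of zeros in
characteristic $p$ is in the spirit of Stepanov's method, and Siegel's lemma was applied
to the real zeta values by Fischler~\cite{Fis}. As for the kernel,
Proposition~\ref{prop:coker} is essentially due to Kuz'min~\cite{Kuz}, and elements that
are cyclotomic norms locally have been studied by representation theory
in~\cite{Jau}. Lemma~\ref{lem:univ} would also follow from the Gross--Kuz'min
conjecture, for which a transcendence proof has very recently been announced
(see~\cite{Feng}). Our argument uses no transcendence theory.

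Much remains open. Our results fall short of the conjectures that motivate~\cite{Sol},
namely those of Greenberg and Vandiver and the Congruence Conjecture over totally real
fields. Nor does Theorem~\ref{thm:density} say anything about one prescribed $k$, for
which density zero is expected.

Notation: $E(K)$ is the unit group of $K$ and $S_p(K)$ is its set of primes above $p$.
We write $\chi_{cyc}$ for the cyclotomic character, $\omega$ for the Teichm\"uller
character and $\gamma_n$ for a topological generator of $\Gamma_n$. We fix generators
$\zeta_n$ of $\mu_{p^{n+1}}$ with $\zeta_{n+1}^p=\zeta_n$. Galois actions on
multiplicative groups are written additively. Densities are natural densities within
the set of primes.

\section{Universal Norms and Units with Trivial Local Norms}\label{sec:norms}
Let $\cV_n$ be the group of $p$-units of $K_n$ and let
$\cV_\infty=\varprojlim\Z_p\otimes\cV_n$, the limit being taken under the norms. Let
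$\cU_n$ be the image of $\cV_\infty$ in $\Z_p\otimes\cV_n$. Put
\[
E^0(K_n)=\{\eps\in E(K_n):\ N_{K_{n,v}/\Q_p}(\eps)=1\mbox{ for all }v\in S_p(K_n)\}.
\]

\begin{prop}\label{prop:coker}
Suppose that $K_n$ is Galois over a subfield $k$, with group $G$. Then the
$\Q_p[G]$-module $\Q_p\otimes((\Z_p\otimes\cV_n)/\cU_n)$ is isomorphic to a submodule of
$\Q_p[S_p(K_n)]$.
\end{prop}
\bPf Put $H^i_n=H^i(\cO_{K_n}[1/p],\Z_p(1))$ and $H^i_\infty=\varprojlim H^i_n$. By
Kummer theory and class field theory, $H^1_n=\Z_p\otimes\cV_n$ and there is an exact
sequence
\[
0\to{\rm Cl}(\cO_{K_n}[1/p])\otimes\Z_p\to H^2_n\to\Z_p[S_p(K_n)].
\]
So $\Q_p\otimes H^2_n$ embeds in $\Q_p[S_p(K_n)]$. Also $H^2_\infty$ is a finitely
generated torsion $\Lambda$-module, so $\Q_p\otimes H^2_\infty$ is finite-dimensional.
As the cohomological dimension is $2$, Shapiro's lemma gives the descent sequence
\[
H^1_\infty\to H^1_n\to H^2_\infty\xrightarrow{\ \gamma_n-1\ }H^2_\infty\to H^2_n\to 0 .
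\]
The group $\Gal(K_\infty/k)$ embeds in $G\times\Z_p^\times$, so $\gamma_n$ is central in
it and the sequence is equivariant. The kernel and the cokernel of an endomorphism of a
module of finite length have the same composition factors. For $\gamma_n-1$ acting on
$\Q_p\otimes H^2_\infty$, both are representations of the finite group $G$, so they are
isomorphic.\ePf

\begin{lemma}\label{lem:univ}
If $\eps\in E^0(K_n)$ then $1\otimes\eps^b\in\cU_n$ for some integer $b\geq1$.
\end{lemma}
\bPf Suppose first that $K/\Q$ is Galois. Let $G=\Gal(K_n/\Q)$ and let $D\subset G$ be a
decomposition group at $p$. The element $\sum_{d\in D}d$ kills $E^0(K_n)$, so the
$G$-module $\Q_p\otimes E^0(K_n)$ has no non-zero $D$-fixed vector. Every irreducible
constituent of $\Q_p[S_p(K_n)]=\Q_p[G/D]$ does have one. By
Proposition~\ref{prop:coker}, the image of $E^0(K_n)$ in $(\Z_p\otimes\cV_n)/\cU_n$ is
therefore torsion.

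In general, let $K'$ be the normal closure of $K$. Then $\eps\in E^0(K'_n)$, so a power
of $\eps$ is the $n$th term of an element of $\cV_\infty(K')$. The norms $N_{K'_m/K_m}$
carry this to an element of $\cV_\infty(K)$ whose $n$th term is again a positive power
of $\eps$.\ePf

Fix $n_0$ such that every prime above $p$ is totally ramified in $K_\infty/K_{n_0}$ and
put $\gamma=\gamma_{n_0}$. Since $\gamma$ fixes every prime above $p$, we have
$(\gamma-1)\cV_n\subset E^0(K_n)$. By a \emph{global sequence} we mean a norm-coherent
sequence $(\eps_m)_{m\geq0}$ with $\eps_m\in E^0(K_m)$. Its terms are thus true units,
not merely elements of a $p$-adic completion.

\begin{lemma}\label{lem:global}
For $n\geq n_0$, there is a subgroup $C_n$ of finite index in $(\gamma-1)\cV_n$, each
element of which is the $n$th term of a global sequence.
\end{lemma}
\bPf Proposition~\ref{prop:coker} with $k=K_{n_0}$ shows that
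$(\gamma-1)(\Q_p\otimes\cV_n)\subset\Q_p\cU_n$. As $\gamma$ acts with finite order,
$\gamma-1$ and $(\gamma-1)^2$ have the same image on $\Q_p\otimes\cV_n$. Hence
$(\gamma-1)\cU_n$ has finite index in $\Z_p\otimes(\gamma-1)\cV_n$. Let $C_n$ be its
inverse image in $(\gamma-1)\cV_n$. This has $p$-power index, and
$\Z_p\otimes C_n=(\gamma-1)\cU_n$.

The norm maps $C_{n+1}$ into $C_n$. Its cokernel is killed by a power of $p$, because
$C_n\subset(\gamma-1)\cV_{n+1}$ and $[K_{n+1}:K_n]$ divides $p$. The cokernel also
vanishes after tensoring with $\Z_p$, because $\cU_{n+1}$ maps onto $\cU_n$. So all the
maps $C_{n+1}\to C_n$ are surjective. We obtain the later terms of the sequence by
lifting and the earlier ones by taking norms.\ePf

\section{The Kernel: $\Lambda$-torsion over an Arbitrary Number Field}\label{sec:kernel}
For $\alpha\in\cV_n$ and $h\in\fX_\infty$, define $\langle\alpha,h\rangle\in\Z_p$ by
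\[
h(\alpha^{1/p^{m+1}})=\zeta_m^{\langle\alpha,h\rangle}\alpha^{1/p^{m+1}}
\quad\mbox{for all $m\geq0$,}
\]
and extend $\Z_p$-linearly in $\alpha$. For $g\in\Gamma_0$ we have
\begin{equation}\label{eq:equiv}
\langle g\alpha,g.h\rangle=\chi_{cyc}(g)\langle\alpha,h\rangle .
\end{equation}
Let $\underline\alpha=(\alpha_n)\in\cV_\infty$. By norm-coherence, the sums
$\sum_{g\in\Gal(K_n/K_0)}\langle g^{-1}\alpha_n,h\rangle g$ define an element
$\fd_{\underline\alpha}(h)$ of $\Lambda$. Let $\fj_{\underline\alpha}(h)$ be its image
under the involution $g\mapsto\chi_{cyc}(g)g^{-1}$. Then
$\fj_{\underline\alpha}:\fX_\infty\to\Lambda$ is $\Lambda$-linear by~(\ref{eq:equiv}).
This is the construction of~\cite[\S2]{Sol} with base field $K_0$.

Let $N_\infty$ and $N^0_\infty$ be generated over $K_\infty$ by the $p$-power roots of
the elements of $\bigcup_nE(K_n)$ and of $\bigcup_nE^0(K_n)$ respectively. We use two
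results of Iwasawa~\cite{Iw}, valid for every $K$. The $\Lambda$-module $\fX_\infty$ is
finitely generated, of rank $r_2=\frac12[K_0:\Q]$. Its submodule
$\Gal(M_\infty/N_\infty)$, which is Kummer dual to the direct limit of the $p$-class
groups, is torsion.

\begin{thm}\label{thm:kernel}
Let $K$ be any number field. For $h\in\fX_\infty$ the following are equivalent:
\begin{enumerate}
\item[(a)] $h$ is $\Lambda$-torsion;
\item[(b)] $h\in\Gal(M_\infty/N^0_\infty)$;
\item[(c)] $\fj_{\underline\eps}(h)=0$ for every global sequence $\underline\eps$.
\end{enumerate}
Moreover, there are $r_2$ global sequences for which the resulting map
$\fX_\infty\to\Lambda^{r_2}$ has kernel $\Gal(M_\infty/N^0_\infty)$ and torsion cokernel.
\end{thm}
\bPf Assume (a). As $\Lambda$ is a domain, $\fj_{\underline\alpha}(h)=0$ for all
$\underline\alpha\in\cV_\infty$, so $\langle\cU_n,h\rangle=0$ for all $n$. Since $\Z_p$
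is torsion-free, Lemma~\ref{lem:univ} gives (b). It is clear that (b) implies (c).

Assume (c). By Lemma~\ref{lem:global}, $\langle(\gamma-1)\cV_n,h\rangle=0$ for
$n\geq n_0$. For $\alpha\in\cV_n$, equation~(\ref{eq:equiv}) then gives
\[
\langle\alpha,(\gamma-\chi_{cyc}(\gamma)).h\rangle
=\chi_{cyc}(\gamma)\langle(\gamma^{-1}-1)\alpha,h\rangle=0 .
\]
So $(\gamma-\chi_{cyc}(\gamma)).h$ lies in the torsion module
$\Gal(M_\infty/N_\infty)$, which proves (a).

Finally, the $\fj_{\underline\eps}$ induce linear forms with trivial common kernel on the
$r_2$-dimensional space $\fX_\infty\otimes_\Lambda{\rm Frac}(\Lambda)$. Some $r_2$ of
them therefore form a basis of its dual.\ePf

\rem For abelian $K$ the equivalence of (a) and (b) is~\cite[Thm.~7]{Sol}. The general
case is the question raised in~\cite[Remark~12]{Sol}.

\section{The Image: a Density Theorem and a Difference Equation}\label{sec:density}
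From now on $\chi$ is a primitive Dirichlet character, $F=\Q(\chi)$ is its field of
values and $\cO$ is the ring of integers of $F$. For $m\geq2$ we write $B_{m,\chi}$ for
the generalised Bernoulli numbers, so that $B_{m,\chi}=B_m$ when $\chi$ is trivial. Fix
\begin{itemize}
\item integers $L\geq2$ and $u\geq1$, and a set $U\subset\{1,\ldots,L\}$ with $|U|<u$;
\item an element $b_k\in F$ for each $k\in\{1,\ldots,L\}\setminus U$.
\end{itemize}
Let $\cP$ be the set of primes $p>L+1$ for which there is a prime $\fp\mid p$ of $F$ with
\[
B_{p-k,\chi}\equiv b_k\pmod{\fp}\qquad\mbox{for all }k\in\{1,\ldots,L\}\setminus U .
\]

\begin{thm}\label{thm:density}
The upper density of $\cP$ is at most $C_\chi\,u^2(\log L)^4/L$, where $C_\chi$ depends
only on $\chi$.
\end{thm}

The proof occupies this section and the next two. Constants implied by $\ll$ and $O$
depend only on $\chi$. The word `large' may depend on all the data above.

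If $\chi$ is non-trivial, let $\phi=\chi$ and let $f$ be its conductor. If $\chi$ is
trivial, let $\phi(n)=(-1)^{n-1}$ and $f=2$. In both cases $\phi$ has period $f$,
$\phi(1)=1$ and $\sum_{n=1}^f\phi(n)=0$. Put
$B_{m,\phi}=f^{m-1}\sum_{n=1}^f\phi(n)B_m(n/f)$. This equals $B_{m,\chi}$ in the first
case and $(1-2^m)B_m$ in the second.

Since $|U|<u$, we can choose integers $\lambda_1,\ldots,\lambda_u$, not all zero, with
\begin{equation}\label{eq:lambda}
\sum_{c=1}^u\lambda_cc^k=0\qquad\mbox{for all }k\in U .
\end{equation}
For $m\geq0$ define
\[
H_m(X)=\sum_{c=1}^u\lambda_c\sum_{n=1}^{fcm}\frac{\phi(n)}{X+n/(fc)}\ \in F(X).
\]
The periodicity of $\phi$ gives
\begin{equation}\label{eq:cocycle}
H_{m+m'}(X)=H_m(X)+H_{m'}(X+m).
\end{equation}

\begin{prop}\label{prop:beta}
There is a polynomial $\eta\in F[z]$ with the following property. For every large
$p\in\cP$, with $\fp$ as above and $\F_\fp=\cO/\fp$, there is $\beta\in\F_\fp(X)$ such
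that
\begin{enumerate}
\item[(i)] $\beta$ vanishes at infinity, and its poles are simple and lie in $\F_p$;
\item[(ii)] if $m\geq0$ and $fum<p$, then $\beta$ is regular at $m$ and
$\beta(m+z)\equiv\eta(z)+H_m(z)$ modulo $z^L$ in $\F_\fp[[z]]$.
\end{enumerate}
\end{prop}
\bPf For $1\leq n\leq f$, let $m_n\in\{1,\ldots,p-1\}$ satisfy $fm_n\equiv n\pmod p$. Put
\[
\beta_0(X)=\sum_{n=1}^f\phi(n)\sum_{t=1}^{m_n-1}\frac1{X+t},
\qquad\beta(X)=\sum_{c=1}^u\lambda_c\,c\,\beta_0(cX).
\]
Then (i) holds. By telescoping, and because $\sum_{n=1}^f\phi(n)=0$, we have
\[
\beta_0(X+1)-\beta_0(X)=\sum_{n=1}^f\frac{\phi(n)}{X+n/f}.
\]
It follows that $\beta(X+m)=\beta(X)+H_m(X)$ for all $m\geq0$. If $fum<p$ then $H_m$ is
regular at $0$ modulo $\fp$. So it remains to find $\eta$, independent of $p$, with
$\beta(z)\equiv\eta(z)$ modulo $z^L$.

Let $1\leq k\leq L$ and $l=p-k$, so that $2\leq l\leq p-1$. The polynomial $B_l(X)-B_l$
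is $p$-integral. In $\F_\fp$ we therefore have
\[
\sum_{n=1}^f\phi(n)\sum_{t=1}^{m_n-1}t^{-k}
=\sum_{n=1}^f\phi(n)\,\frac{B_l(n/f)-B_l}{l}=-\frac{f^k}{k}B_{p-k,\phi}.
\]
Hence
\[
\beta(z)\equiv\sum_{k=1}^L\frac{(-f)^k}{k}\Big(\sum_{c=1}^u\lambda_cc^k\Big)
B_{p-k,\phi}\,z^{k-1}\pmod{z^L}.
\]
The terms with $k\in U$ vanish by~(\ref{eq:lambda}). For $k\notin U$, the number
$B_{p-k,\phi}$ is congruent to $b_k$ if $\chi$ is non-trivial, and to $(1-2^{1-k})b_k$
if $\chi$ is trivial. (In the latter case $1\in U$, or else $\cP$ contains no large
prime, since $B_{p-1}$ is not $p$-integral.) These values do not depend on $p$.\ePf

\section{A Zero Estimate}\label{sec:zero}
Define $r$ by $2L\leq2^r<4L$, so that $2\leq r\ll\log L$. For
$S\subset\{1,\ldots,r\}$ write $Y_S=\prod_{j\in S}Y_j$. We consider polynomials
\begin{equation}\label{eq:P}
P=\sum_SA_S(X)\,Y_S\ \in F(X)[Y_1,\ldots,Y_r].
\end{equation}
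If $i\geq0$ is an integer at which every $A_S$ is regular, let $P[i]\in F[[z]]$ be the
result of the substitution
\[
X=i+z,\qquad Y_j=\eta(jz)+H_{ji}(jz)\quad(1\leq j\leq r).
\]
Let $\tau$ be the $F$-automorphism of $F(X)[Y_1,\ldots,Y_r]$ given by $X\mapsto X+1$ and
$Y_j\mapsto Y_j+H_j(jX)$. By~(\ref{eq:cocycle}) we have $\tau^tY_j=Y_j+H_{jt}(jX)$ for
$t\geq0$. If the $A_S$ are polynomials, it follows that
\begin{equation}\label{eq:shift}
(\tau^tP)[i]=P[i+t].
\end{equation}

\begin{lemma}\label{lem:one}
Let $V$ be a non-zero $F(X)$-vector space of polynomials~(\ref{eq:P}) with
$\tau V\subset V$. Then $1\in V$.
\end{lemma}
\bPf Order the monomials $Y_S$ first by degree and then lexicographically. Take a
non-zero $P_0\in V$ whose leading monomial is least, and make its leading coefficient
$1$. Then $\tau P_0-P_0\in V$ involves only smaller monomials, so it is zero.

Suppose that $P_0\neq1$. The derivations $\partial/\partial Y_j$ commute with $\tau$. By
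differentiating $P_0$ we thus obtain a $\tau$-invariant element
$g(X)+\sum_ja_j(X)Y_j$ in which not all $a_j$ vanish. Invariance forces the $a_j$ to be
constant, and gives
\[
g(X)-g(X+1)=\sum_ja_jH_j(jX).
\]
All poles of the right-hand side lie in the interval $[-1,0)$. It does have a pole,
namely $-1/(fcj)$, where $c$ and $j$ are the largest indices with $\lambda_c\neq0$ and
$a_j\neq0$. So it has exactly one pole in some class modulo $\Z$. Then $g$ has poles in
that class. If $x_0\leq x_1$ are the extreme ones, the left-hand side has poles at both
$x_0-1$ and $x_1$. This is a contradiction.\ePf

\begin{prop}\label{prop:zero}
Let $I$ be a large integer. Suppose that the $A_S$ in~(\ref{eq:P}) are polynomials of
degree less than $I$, not all zero. Then $P[i]\not\equiv0\pmod{z^L}$ for some $i$ with
$0\leq i<5I$.
\end{prop}
\bPf Let $m\leq2^r$ be maximal such that $P,\tau P,\ldots,\tau^{m-1}P$ are linearly
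independent over $F(X)$. Their span is $\tau$-stable, so it contains $1$ by
Lemma~\ref{lem:one}.

The functions $H_{jt}(jX)$ vanish at infinity. Hence there is a non-zero $q\in F[X]$,
independent of $P$ and $I$, such that for all $t<2^r$ the coefficients of $q\,\tau^tP$
are polynomials of degree less than $I+\deg q$. Form the $m\times2^r$ matrix of these
coefficients for $t<m$, and let $C\in F[X]$ be a non-zero $m\times m$ minor. Then
$\deg C\leq4L(I+\deg q)$. Applying Cramer's rule to the expression for $1$, we get
\[
C=\sum_{t<m}C_t\,q\,\tau^tP\qquad\mbox{with }C_t\in F[X].
\]
Suppose that $P[i]\equiv0\pmod{z^L}$ for all $i<5I$. By~(\ref{eq:shift}), $C$ then
vanishes to order at least $L$ at each of $0,1,\ldots,5I-2^r$. So
$L(5I-2^r)\leq4L(I+\deg q)$, which is false for large $I$.\ePf

\section{The Auxiliary Polynomial and the Proof of Theorem~\ref{thm:density}}\label{sec:aux}
Let $I$ be large and put $J=5fruI$ and $W=5fr^2u^2I$. The first $L$ Taylor coefficients
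of $H_{ji}(jz)$ can have denominators growing exponentially in $LI$, which is too much
for our purpose. We avoid them by multiplying by
\[
Q_i(z)=\prod_{j=1}^r\ \prod_{c=1}^u\ \prod_{n=1}^{fcji}\Big(1+\frac{fcjz}{n}\Big).
\]
Since $Q_i(0)=1$, this does not change orders of vanishing at $z=0$. For $0\leq i<5I$,
$0\leq d<I$ and $S\subset\{1,\ldots,r\}$ put
\[
R_{S,d,i}(z)=\binom{i+z}{d}\,Q_i(z)\prod_{j\in S}\big(\eta(jz)+H_{ji}(jz)\big).
\]
By the \emph{size} of an element of $F$ we mean the largest absolute value of its
conjugates.

\begin{lemma}\label{lem:height}
There is an integer $\Delta\geq1$ such that, for all $S,d,i$ as above and all $k<L$, the
coefficient of $z^k$ in $\Delta R_{S,d,i}$ lies in $\cO$ and has size
$\exp(O(W\log L))$.
\end{lemma}
\bPf Choose an integer $e\geq1$ with $e\eta\in\cO[z]$. The terms of $H_{ji}(jz)$ are
\[
\lambda_cfc\,\phi(n)\cdot\frac1n\Big(1+\frac{fcjz}{n}\Big)^{-1}.
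\]
So $e^rR_{S,d,i}$ is a sum of at most $(1+uJ)^r$ terms
$a(z)\binom{i+z}{d}\tilde Q(z)$. Here $a(z)$ belongs to a finite subset of $\cO[z]$
independent of $I$, and $\tilde Q$ is obtained from $Q_i$ by replacing at most $r$ of
its factors $1+fcjz/n$ by $1/n$. We note that $d+\sum_{j,c}fcji\leq W$.

We bound the denominator of the coefficient of $z^k$ in $\binom{i+z}{d}\tilde Q$ in two
ways. First, it divides $d!\prod_{j,c}(fcji)!$, and hence $W!$. Secondly, we have
\[
\binom{i+z}{d}=\sum_{t=0}^d\binom{i}{d-t}\binom zt,\qquad
\binom zt=\pm\frac zt\prod_{n=1}^{t-1}\Big(1-\frac zn\Big)\quad(t\geq1).
\]
The coefficient is thus a $\Z$-linear combination of products of at most $k+r$
reciprocals of positive integers not exceeding $J$. So its denominator divides
$D^{L+r}$, where $D={\rm lcm}(1,\ldots,J)$.

Take $\Delta=e^r\gcd(W!,D^{L+r})$ and put $W'=W/(L+r)$. Using the second bound for
primes $\ell\leq W'$ and the first for the others, we find for large $I$ that
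\[
\log\gcd(W!,D^{L+r})\leq\pi(W')(L+r)\log W+W\!\!\sum_{W'<\ell\leq W}\frac{\log\ell}{\ell-1}
\ \ll\ W\log L
\]
by the estimates of Chebyshev and Mertens.

On the circle $|z|=1/(fru)$ we have $|\tilde Q(z)|\leq2^W$ and
$|\binom{i+z}{d}|\leq\binom{i+d+1}{d}\leq2^{6I}$. By Cauchy's inequality, the first $L$
coefficients of $R_{S,d,i}$ have size $\exp(O(W))$ for large $I$.\ePf

\noindent{\sc Proof of Theorem~\ref{thm:density}.} We look for
\[
P=\sum_S\sum_{d<I}x_{S,d}\binom Xd Y_S,\qquad x_{S,d}\in\cO,
\]
such that
\begin{equation}\label{eq:vanish}
P[i]\equiv0\pmod{z^L}\qquad\mbox{for }0\leq i<I .
\end{equation}
Since $Q_i\,P[i]=\sum x_{S,d}R_{S,d,i}$, this is a system of $LI$ linear equations in
$2^rI\geq2LI$ unknowns. Siegel's lemma~\cite[Ch.~I, \S2]{Lang} says that a homogeneous
system over $\cO$ in $n$ unknowns, with at most $n/2$ equations and with coefficients of
size at most $A\geq1$, has a non-zero solution in $\cO$ of size $\ll nA$. By
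Lemma~\ref{lem:height} we obtain $P\neq0$ whose coefficients $x_{S,d}$ have size
$\exp(O(W\log L))$.

By Proposition~\ref{prop:zero} there are $i<5I$ and $k<L$ for which the coefficient
$\nu$ of $z^k$ in $\Delta\,Q_i\,P[i]$ is not zero. Lemma~\ref{lem:height} shows that
$\nu\in\cO$ and
\begin{equation}\label{eq:nu}
\log|N_{F/\Q}\,\nu|\ll W\log L .
\end{equation}

Now let $p\in\cP$ satisfy $J<p\leq(L-1)I/r$, and take $\fp$ and $\beta$ as in
Proposition~\ref{prop:beta}. As $p>J$ and $I$ is large, $P$ has $\fp$-integral
coefficients, and so do $Q_i$ and $P[i]$ for $i<5I$. Consider
\[
\Phi(X)=P\big(X;\beta(X),\beta(2X),\ldots,\beta(rX)\big)\in\F_\fp(X).
\]
By part (i) of that proposition, the finite poles of $\Phi$ lie in $\F_p$ and have order
at most $r$, while any pole at infinity has order less than $I$. So $\Phi$ has fewer
than $rp+I\leq LI$ poles, counted with multiplicity. By part (ii),
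\begin{equation}\label{eq:compare}
\Phi(i+z)\equiv P[i]\pmod{(\fp,z^L)}\qquad\mbox{for }0\leq i<5I .
\end{equation}
From~(\ref{eq:vanish}) we see that $\Phi$ vanishes to order at least $L$ at the $I$
distinct points $0,1,\ldots,I-1$. Hence $\Phi=0$. Using~(\ref{eq:compare}) again, we get
$P[i]\equiv0$ modulo $(\fp,z^L)$ for \emph{all} $i<5I$. In particular $\fp\mid\nu$, and
so $p\mid N_{F/\Q}\,\nu$.

Given a large $x$, take $I=\lceil rx/(L-1)\rceil$. Then~(\ref{eq:nu}) gives
\[
\sum_{p\in\cP,\ p\leq x}\log p\ \leq\ \sum_{p\leq J}\log p+\log|N_{F/\Q}\,\nu|
\ \ll\ W\log L\ \ll\ \frac{u^2(\log L)^4}{L}\,x .
\]
Each prime above $\sqrt x$ contributes at least $\frac12\log x$ to the left-hand side,
and the theorem follows.\ePf

\section{Applications: $p$-adic $L$-values and the Case $K=\Q$}\label{sec:appl}
\begin{cor}\label{cor:one}
Let $\chi$ be a primitive Dirichlet character, let $m\geq1$ and let $L(p)$ be any
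function tending to infinity with $p$. The following holds for a set of primes $p$ of
density one. For every $\fp\mid p$ there are at least $m$ integers $k$ with
$2\leq k\leq\min(L(p),p-2)$ for which $B_{p-k,\chi}$ is a unit at $\fp$.
\end{cor}
\bPf Let $\delta>0$. Choose $1=a_0<a_1<\cdots<a_m$ such that
$C_\chi(a_{t-1}+1)^2(\log a_t)^4/a_t<\delta/m$ for each $t\geq1$. Apply
Theorem~\ref{thm:density} with $L=a_t$, $U=\{1,\ldots,a_{t-1}\}$ and all $b_k=0$.
Outside a set of primes of upper density at most $\delta$, each interval
$(a_{t-1},a_t]$ contains, for each $\fp$, an integer $k$ with
$B_{p-k,\chi}\not\equiv0\pmod\fp$. These numbers are $p$-integral for large $p$, and
$\delta$ was arbitrary.\ePf

\begin{cor}\label{cor:two}
Let $p$ be a large prime in the set of Corollary~\ref{cor:one}, and let $\fp$ and $k$ be
as there. Use $\fp$ to regard $\chi$ as a $p$-adic character.
\begin{enumerate}
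\item[(i)] The Iwasawa power series of $L_p(s,\chi\omega^{1-k})$ is a unit. In
particular $L_p(k,\chi\omega^{1-k})$ is a unit. For trivial $\chi$ this value is
$\zeta_p(k)$.
\item[(ii)] Let $\chi$ be trivial and $K=\Q$. Then $\fj_\infty$ maps the
$\omega^k$-component of the inertia subgroup of $\fX_\infty$ onto that of
$\Z_p[[\Gal(K_\infty/\Q)]]$, and the $k$th Soul\'e character maps the inertia subgroup
onto $\Z_p$.
\end{enumerate}
\end{cor}
\bPf The character $\theta=\chi\omega^{1-k}=\chi\omega^{p-k}$ is non-trivial and of the
first kind. It is even because $B_{p-k,\chi}\neq0$. So $L_p(s,\theta)$ is given by a
power series with integral coefficients, and
\[
L_p(1-(p-k),\theta)=-(1-\chi(p)p^{p-k-1})\,\frac{B_{p-k,\chi}}{p-k}
\]
by~\cite[Thms.~5.11 and~7.10]{Wash}. This value is a unit, which proves (i).

By~\cite[Thms.~5 and~8]{Sol}, the image of the inertia subgroup under $\fj_\infty$ is
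the ideal $\fS_\infty$ generated by the limit of the Stickelberger elements. By the
computation following the second of those theorems, its $\omega^k$-component is
generated by the power series of $L_p(s,\omega^{1-k})$, which is a unit by (i). The
$k$th Soul\'e character is the composite of $\fj_\infty$ with the ring homomorphism
induced by $\chi_{cyc}^k$ (see~\cite[\S1]{Sol}). This gives (ii).\ePf

\rem The constant in Theorem~\ref{thm:density} does not depend on the $b_k$, whose
heights only affect how large $I$ must be. So the theorem also shows that no sequence
$(b_k)_{k\geq k_0}$ in $F$ can agree with the $B_{p-k,\chi}$ modulo $p$ along a set of
primes of positive upper density, even if finitely many exceptions are allowed for
each $k$.

\end{document}
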